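# Characters of irreducible highest weight modules for arbitrary graded Lie algebras

Claude

*Autonomous unpublished manuscript*

*Abstract.* We decompose an irreducible highest weight module for a $\mathbb Z$-graded Lie algebra with respect to an arbitrary graded ideal. It follows that its character is a product of a free boson character and of characters for simple graded Lie algebras. As an application we find the characters for the twisted Virasoro-affine algebras and the full toroidal Lie algebras at the critical levels.

## Introduction

The subject of this paper is the character of an irreducible highest weight module over a complex Lie algebra
$$\mathfrak g=\bigoplus_{n\in\mathbb Z}\mathfrak g_n,\qquad \dim\mathfrak g_n<\infty .$$

The classical results concern simple graded algebras and their central extensions, such as the Virasoro algebra [FFu] and the affine algebras [KT]. Many algebras that occur in applications have large ideals, and the basic example is the twisted Heisenberg-Virasoro algebra. At non-zero level its Heisenberg ideal splits off as a tensor factor [ACKP]. At level zero it does not, and Billig [B1] found the characters by a separate argument. Other families were treated later, among them the algebra $W(2,2)$ [R], [JZ] and truncated current algebras [W], [CT], [CHZ]. In each of these papers the algebra is a specific extension of a well understood one by a nilpotent ideal.

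We impose no condition on the algebra or on the ideal. Theorem 1 realizes an irreducible module as a tensor product of three spaces: a Fock space, an irreducible module $K$ for the ideal, and an irreducible projective module for the stabilizer of $K$ modulo the ideal. Since the ideal is arbitrary, this step can be repeated until only simple and one-dimensional algebras remain (Theorem 6).

For algebras of polynomial growth we can then apply Mathieu's classification [M]. Every irreducible character is a free boson character times finitely many characters of finite-dimensional simple, affine, Virasoro or Cartan type (Corollary 7). The characters of these four types are the input of the formula, and we prove nothing new about them.

Theorem 1 is a highest weight version of the Clifford-Mackey theory, whose form for ordinary induction of Lie algebra modules is due to Blattner [Bl] (see also [D], Chapter 5). Ordinary induction is replaced here by semi-infinite induction [V], which we construct by the method used by Feigin and Frenkel for Wakimoto modules [FF]. The use of lowest terms in the proof of irreducibility comes from [B1].

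The paper [B1] was written for the needs of toroidal Lie algebras. In [B2] their irreducible bounded modules were expressed through modules for a twisted Virasoro-affine algebra, which were then factored at generic level. The critical level is the non-abelian counterpart of level zero, and there the relevant ideal is an affine algebra. We settle this case in Theorem 8, which contains the character formula of [B1].

Throughout, $\mathbb N=\{1,2,\dots\}$ and $\varphi(q)=\prod_{k\ge1}(1-q^k)$.

## 1. Highest weight modules and stabilizers

A *graded Lie algebra* will always have finite-dimensional components, and subalgebras and ideals are assumed graded. We write $\mathfrak g=\mathfrak g_-\oplus\mathfrak g_0\oplus\mathfrak g_+$. We call $\mathfrak g$ *simple* if it is non-abelian and has no proper non-zero graded ideals.

We consider graded modules $M=\bigoplus_{n\le0}M_n$ with finite-dimensional components and non-zero *top* $M_0$, and set
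$$\operatorname{char}M=\sum_{n\ge0}\dim M_{-n}\,q^n .$$
If $M$ has no proper non-zero graded submodules, we call it an *irreducible highest weight module*. It is then the unique irreducible graded quotient of the generalized Verma module $U(\mathfrak g_-)\otimes M_0$. So it is determined by its top, which may be any finite-dimensional irreducible $\mathfrak g_0$-module.

Every non-zero vector of such a module can be sent to a non-zero vector of $M_0$ by an element of $U(\mathfrak g_+)$. Thus $M$ is irreducible as an ungraded module, and $M_0$ is the space of $\mathfrak g_+$-invariants. In particular all endomorphisms of $M$ are scalars. This has two standard consequences.

(S1) If $\theta_1,\dots,\theta_m$ are linearly independent homomorphisms from a module $J$ to $M$, then $(\theta_1,\dots,\theta_m):J\to M^m$ is surjective.

(S2) For a vector space $E$, every submodule of $M\otimes E$ has the form $M\otimes E'$.

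A *projective module* with cocycle $\gamma$ is given by operators satisfying
$$[\pi(x),\pi(x')]=\pi([x,x'])+\gamma(x,x').$$
We require that $\gamma(\mathfrak g_m,\mathfrak g_n)=0$ for $m+n\neq0$. Such a module is a module for a graded central extension, so the above applies to it.

Now fix an irreducible highest weight $\mathfrak g$-module $L$ and an ideal $\mathfrak b\subset\mathfrak g$. The image of $\mathfrak g_0$ in $\operatorname{End}L_0$ is reductive and its center consists of scalars. The image of $\mathfrak b_0$ is an ideal in it. Therefore
$$L_0=K_0\otimes E_0,$$
where $\mathfrak b_0$ acts irreducibly on the first factor, and every $x\in\mathfrak g_0$ acts as $x^{(1)}\otimes1+1\otimes x^{(2)}$. Let $K$ be the irreducible highest weight $\mathfrak b$-module with top $K_0$.

Let $\mathfrak s_n$ consist of those $x\in\mathfrak g_n$ for which there is an operator $X$ of degree $n$ on $K$ with
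$$Xzw-zXw=[x,z]w\qquad\text{for all } z\in\mathfrak b,\ w\in K. \tag{1.1}$$
The subalgebra $\mathfrak s=\bigoplus\mathfrak s_n$ is the *stabilizer* of $K$. It contains $\mathfrak b$.

It also contains $\mathfrak g_0$. Indeed, for $x\in\mathfrak g_0$ the operator $X(u\otimes w)=[x,u]\otimes w+u\otimes x^{(1)}w$ satisfies (1.1) on $U(\mathfrak b_-)\otimes K_0$. If $R$ is the maximal graded submodule, then $R+XR$ is a submodule with zero top. Hence $XR\subset R$, and $X$ descends to $K$.

The operator $X$ in (1.1) is unique up to adding a scalar. Choose it as a linear function $x\mapsto X_x$ on $\mathfrak s$ that preserves degrees and extends the action of $\mathfrak b$. Then
$$[X_x,X_{x'}]=X_{[x,x']}+\kappa(x,x')$$
for a cocycle $\kappa$. We normalize $x^{(2)}$ by requiring that $x^{(1)}$ be the restriction of $X_x$ to $K_0$.

Define a second skew-symmetric form of degree zero on $\mathfrak s$ by
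$$\tau(x,x')=-\operatorname{tr}\Big(\operatorname{ad}x\operatorname{ad}x'\ \Big|\ \bigoplus_{0<k<n}\mathfrak g_k/\mathfrak s_k\Big),\qquad x\in\mathfrak s_n,\ x'\in\mathfrak s_{-n},\ n\ge0. \tag{1.2}$$
We will see in Section 2 that $\tau$ is a cocycle. Both $\kappa$ and $\tau$ vanish when one argument is in $\mathfrak b$, so they are defined on $\mathfrak s/\mathfrak b$.

The operators $x^{(2)}$ make $E_0$ an irreducible projective $\mathfrak g_0/\mathfrak b_0$-module with cocycle $-\kappa$, and $\tau$ vanishes on $\mathfrak g_0$. We let $E$ be the irreducible projective highest weight module for $\mathfrak s/\mathfrak b$ with top $E_0$ and cocycle $-\kappa-\tau$.

## 2. Structure of the irreducible modules

Our basic result is the following.

**Theorem 1.** *Let $L$ be an irreducible highest weight module for a graded Lie algebra $\mathfrak g$, and let $\mathfrak b$ be any ideal. Define $K$, $\mathfrak s$ and $E$ as above. Then $L$ has a realization on the space $F\otimes K\otimes E$, where $F$ is the Fock space of the Weyl algebra of $\mathfrak g/\mathfrak s$. In particular,*
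$$\operatorname{char}L=\operatorname{char}K\cdot\operatorname{char}E\cdot\prod_{k\ge1}(1-q^k)^{-\dim\mathfrak g_k/\mathfrak s_k-\dim\mathfrak g_{-k}/\mathfrak s_{-k}} .$$

**Proof.** The plan is as follows. We let $\mathfrak g$ act by vector fields in formal coordinates $y_i$ on $\mathfrak g/\mathfrak s$, and transfer this action to a Fock space. In the leading order, elements outside $\mathfrak s$ then act as partial derivatives. The main point is that suitable elements of $U(\mathfrak b)$ act in the leading order as multiplications by the $y_i$. Irreducibility then follows from that of the Fock space. We carry this out in four lemmas.

Put $V=K\otimes E$. This is a projective $\mathfrak s$-module with cocycle $-\tau$, and it is irreducible by (S2). Denote the action by $\pi$.

Choose a homogeneous basis $\{x_i\}$ of a graded complement to $\mathfrak s$ in $\mathfrak g$, and let $d_i=\deg x_i$. All $d_i$ are non-zero, and each value occurs finitely many times. Consider the Weyl algebra with generators $y_i,\partial_i$, where
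$$[\partial_i,y_j]=\delta_{ij},\qquad \deg y_i=-d_i,\qquad\deg\partial_i=d_i .$$
Let $F$ be its Fock module, generated by a vector $\mathbf 1$ that is killed by all generators of positive degree. It is irreducible, its endomorphisms are scalars, and $\operatorname{char}F=\prod_i(1-q^{|d_i|})^{-1}$.

For a graded space $P$, let $\mathcal O(P)$ be the direct sum over $n$ of the spaces of all formal series $\sum_\alpha y^\alpha\otimes p_\alpha$ of total degree $n$. Write $\mathcal O=\mathcal O(\mathbb C)$. A *vector field* of degree $n$ is a formal sum $\xi=\sum_i\xi^i\partial_i$ with $\xi^i\in\mathcal O$ of degree $n-d_i$. A given monomial occurs in only finitely many $\xi^i$. Hence vector fields span a Lie algebra $\operatorname{Vect}$, which acts on each $\mathcal O(P)$. Put $Y=\sum y_i\otimes x_i\in\mathcal O(\mathfrak g)$.

**Lemma 2.** *There is a degree preserving homomorphism $x\mapsto\xi_x+A_x$ from $\mathfrak g$ to $\operatorname{Vect}\ltimes\,\mathcal O(\mathfrak s)$ with the following properties.*

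*(a) For all $x$ we have $x=\sum_i\xi_x^i(0)x_i+A_x(0)$.*

*(b) For $x\in\mathfrak s$ we have $[x_i,x]\equiv\sum_j\frac{\partial\xi_x^j}{\partial y_i}(0)\,x_j$ modulo $\mathfrak s$.*

*(c) For $z\in\mathfrak b$ we have $\xi_z=0$ and $A_z=e^{\operatorname{ad}Y}z$.*

**Proof.** Work in the associative algebra $\mathcal O(U(\mathfrak g))$. The series $(\partial e^Y/\partial y_i)e^{-Y}$ lies in $\mathcal O(\mathfrak g)$ and has constant term $x_i$. By induction on the order in $y$, the equation
$$e^{\operatorname{ad}Y}x=\xi_x(e^Y)e^{-Y}+A_x \tag{2.1}$$
has a unique solution with $\xi_x\in\operatorname{Vect}$ and $A_x\in\mathcal O(\mathfrak s)$.

Equation (2.1) says that $(\xi_x+A_x)e^Y=e^Yx$. The operators $\xi_x+A_x$ commute with right multiplication by $\mathfrak g$, so uniqueness implies that we have a homomorphism. The constant and linear terms of (2.1) give (a) and (b). Claim (c) holds because $e^{\operatorname{ad}Y}z\in\mathcal O(\mathfrak b)$. ∎

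Next we pass to operators on $F\otimes V$. The degrees in $F$ and in $V$ are bounded above. So only finitely many terms of a homogeneous series in $\mathcal O$ or $\mathcal O(\mathfrak s)$ act non-trivially on a given vector, and these series define operators. We denote the operator of $A\in\mathcal O(\mathfrak s)$ by $\pi(A)$. The action of $\mathcal O$ on $F$ is faithful.

A vector field acts by the normally ordered operator
$$:\!\xi\!:\ =\sum_{d_i>0}\xi^i\circ\partial_i+\sum_{d_i<0}\partial_i\circ\xi^i .$$
We have $[:\!\xi\!:,f]=\xi(f)$ for $f\in\mathcal O$. We also have Wick's formula $[:\!\xi\!:,:\!\zeta\!:]=\ :\![\xi,\zeta]\!:+\ \omega(\xi,\zeta)$, where
$$\omega(\xi,\zeta)=\sum_{d_i>0>d_j}\Big(\frac{\partial\xi^j}{\partial y_i}\frac{\partial\zeta^i}{\partial y_j}-\frac{\partial\xi^i}{\partial y_j}\frac{\partial\zeta^j}{\partial y_i}\Big). \tag{2.2}$$
The degree of either factor in a summand determines $d_i-d_j$. Thus each coefficient in (2.2) is a finite sum, and $\omega(\xi,\zeta)\in\mathcal O$. Wick's formula is a direct computation for monomial vector fields. The general case follows because, on a fixed vector, each side involves only finitely many monomials of $\xi$ and $\zeta$.

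By the Jacobi identity, $\omega(\xi_x,\xi_{x'})$ is a 2-cocycle on $\mathfrak g$ with values in $\mathcal O$. For $x,x'\in\mathfrak s$, Lemma 2(b) shows that its constant term is $\tau(x,x')$. Since $\xi_x$ vanishes at the origin for $x\in\mathfrak s$, this proves that $\tau$ is a cocycle. This argument does not use the module $V$.

Introduce a second grading on $F\otimes V$, the *charge*, in which $y_i$ has charge $1$, $\partial_i$ has charge $-1$, and $\mathbf 1\otimes V$ has charge $0$. In the next lemma, dots stand for terms of higher charge than those displayed.

**Lemma 3.** *There is a graded representation $\Phi$ of $\mathfrak g$ on $F\otimes V$ such that*

*(a) $\Phi(x_i)=\partial_i\otimes1+\dots$;*

*(b) $\Phi(x)=Q_x\otimes1+1\otimes\pi(x)+\dots$ for $x\in\mathfrak s$, where $Q_x$ is the normally ordered linear part of $\xi_x$;*

*(c) $\Phi(u)=1\otimes\pi(u)+\sum_iy_i\otimes\pi([x_i,u])+\dots$ for $u\in U(\mathfrak b)$.*

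**Proof.** Put $\Phi_0(x)=\ :\!\xi_x\!:+\ \pi(A_x)$. Then $[\Phi_0(x),\Phi_0(x')]-\Phi_0([x,x'])$ equals
$$\Omega(x,x')=\omega(\xi_x,\xi_{x'})-\tau(A_x,A_{x'}),$$
where $\tau$ is extended $\mathcal O$-bilinearly. So $\Omega$ is a degree preserving 2-cocycle with values in $\mathcal O$, and $\Omega(x,x')(0)=0$ for $x,x'\in\mathfrak s$.

Send a series $f$ to the functional $u\mapsto(uf)(0)$ on $U(\mathfrak g)$, where $\mathfrak g$ acts by the fields $\xi_x$. By Lemma 2(a), this map is triangular with respect to the monomials in the $y_i$ and the ordered monomials in the $x_i$. It therefore identifies each homogeneous component of $\mathcal O$ with that of the coinduced module $\operatorname{Hom}_{U(\mathfrak s)}(U(\mathfrak g),\mathbb C)$.

By Shapiro's lemma, restriction to $\mathfrak s$ followed by evaluation at $0$ is a quasi-isomorphism
$$C^\bullet(\mathfrak g,\mathcal O)\to C^\bullet(\mathfrak s,\mathbb C)$$
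of the complexes of degree preserving cochains. It is surjective, so its kernel is acyclic. Hence $\Omega=d\nu$ for a degree preserving map $\nu:\mathfrak g\to\mathcal O$ with $\nu_x(0)=0$ for $x\in\mathfrak s$. Then $\Phi=\Phi_0-\nu$ is a representation, and Lemma 2(a) gives (a) and (b).

Let $z\in\mathfrak b$. By Lemma 2(c) we have $\Omega(x,z)=0$ for all $x\in\mathfrak g$, which means that $\xi_x(\nu_z)=\nu_{[x,z]}$. Thus $\nu(\mathfrak b)$ is a $\mathfrak g$-submodule of $\mathcal O$ consisting of series that vanish at $0$. By the identification with the coinduced module, it is zero. Consequently $\Phi(u)=\pi(e^{\operatorname{ad}Y}u)$ for all $u\in U(\mathfrak b)$, and (c) follows. ∎

The next lemma is where we use that $\mathfrak s$ is the whole stabilizer.

**Lemma 4.** *Let $\ell\ge0$, let $I$ be a finite set of indices, and let $j\in I$. There exists $u\in U(\mathfrak b)$ of degree $-d_j$ such that*
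$$uw=0,\qquad[x_i,u]w=\delta_{ij}w$$
*for all $i\in I$ and all $w\in K_0\oplus\dots\oplus K_{-\ell}$.*

**Proof.** Choose a homogeneous basis $w_1,\dots,w_m$ of $K_0\oplus\dots\oplus K_{-\ell}$. Let $J\subset U(\mathfrak b)$ be the left ideal annihilating these vectors. By (S1), the map $u\mapsto(uw_1,\dots,uw_m)$ identifies $U(\mathfrak b)/J$ with $K^m$. By the Leibniz rule, the maps
$$\theta_{ir}:J\to K,\qquad\theta_{ir}(u)=[x_i,u]w_r\qquad(i\in I,\ 1\le r\le m)$$
are homomorphisms of $\mathfrak b$-modules. We claim that they are linearly independent.

Suppose that $\sum c_{ir}\theta_{ir}=0$. We may assume that this relation is homogeneous, so that the elements $x'_r=\sum_ic_{ir}x_i$ are homogeneous. The relation says that
$$X(uw_1,\dots,uw_m)=\sum_r[x'_r,u]w_r$$
is a well defined map $K^m\to K$. For $z\in\mathfrak b$ and $v=(v_1,\dots,v_m)\in K^m$, it satisfies
$$X(zv)-zX(v)=\sum_r[x'_r,z]v_r .$$
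The restriction of $X$ to the $r$-th summand has the same degree as $x'_r$ and satisfies (1.1) for $x'_r$. Hence $x'_r\in\mathfrak s$, and all $c_{ir}$ vanish.

By (S1), there is now $u\in J$ with $\theta_{ir}(u)=\delta_{ij}w_r$ for all $i,r$. Its component of degree $-d_j$ has the required properties. ∎

**Lemma 5.** *The $\mathfrak g$-module $F\otimes V$ is irreducible.*

**Proof.** Let $N$ be a non-zero graded submodule. For a vector $w\ne0$, let $\overline w$ be its non-zero component of lowest charge. Let $\overline N$ be the span of the $\overline w$ for all homogeneous $w\in N$. Then $\overline N$ and $N$ have the same dimension in each degree.

By Lemma 3(a), $\overline N$ is invariant under all $\partial_i$. To see that it is invariant under $y_j$, take $w\in N$ of degree $-\ell$. Choose $u$ by Lemma 4 with
$$I=\{i\ :\ |d_i|\le\ell+|d_j|\}.$$
For $i\notin I$, the term $y_i\otimes\pi([x_i,u])$ kills all vectors of degree $-\ell$, since $y_i$ cannot connect two degrees of $F$ in the interval $[-\ell-|d_j|,0]$. So Lemma 3(c) gives
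$$\Phi(u)w=y_j\overline w+\text{terms of higher charge},$$
and $y_j\overline w\in\overline N$.

Thus $\overline N$ is invariant under the Weyl algebra, and $\overline N=F\otimes V'$ for a non-zero graded subspace $V'\subset V$. This space is invariant under $Q_x\otimes 1$. By Lemma 3(b), $V'$ is therefore invariant under $\pi(\mathfrak s)$. Hence $V'=V$ and $N=F\otimes V$. ∎

To finish the proof of Theorem 1 we compare the tops. The top of $F\otimes V$ is $\mathbf 1\otimes K_0\otimes E_0$, and it has charge $0$. For $x\in\mathfrak g_0$ we have $Q_x\mathbf 1=0$. By Lemma 3(b), $x$ acts on the top as $x^{(1)}\otimes1+1\otimes x^{(2)}$. So the irreducible modules $F\otimes V$ and $L$ have the same top, and they are isomorphic. ∎

**Remark.** The theorem also determines finer characters. By Lemma 3(b), in each degree $L$ has the same $\mathfrak g_0$-composition factors as
$$S(\mathfrak g_-/\mathfrak s_-)\otimes S\big((\mathfrak g_+/\mathfrak s_+)^*\big)\otimes K\otimes E,$$
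where the star denotes the graded dual.

## 3. Reduction to simple Lie algebras

For an irreducible projective highest weight module $M$ over a graded Lie algebra $\mathfrak a$, define the normalized character
$$\chi(M)=\operatorname{char}M\cdot\prod_{k\ge1}(1-q^k)^{\dim\mathfrak a_k+\dim\mathfrak a_{-k}} .$$
In this notation Theorem 1 reads
$$\chi(L)=\chi(K)\chi(E). \tag{3.1}$$
This also holds when $L$ is projective: we apply the theorem to the central extension and to the preimage of $\mathfrak b$ in it.

**Theorem 6.** *Let $L$ be an irreducible highest weight module for a graded Lie algebra $\mathfrak g$. There is a finite or countable family of subquotients $\mathfrak a^i$ of $\mathfrak g$, each simple or one-dimensional, and there are irreducible projective highest weight $\mathfrak a^i$-modules $L^i$, such that*
$$\chi(L)=\prod_i\chi(L^i)\qquad\text{and}\qquad\sum_i\dim\mathfrak a^i_k\le\dim\mathfrak g_k\ \text{ for all }k. \tag{3.2}$$

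**Proof.** Repeated application of (3.1) need not terminate, so we will construct the family as a limit.

A *factor* consists of a subalgebra $\mathfrak p\subset\mathfrak g$, a proper ideal $\mathfrak r\subset\mathfrak p$, and an irreducible projective highest weight module $M$ for $\mathfrak a=\mathfrak p/\mathfrak r$. A *decomposition* is a family of factors satisfying (3.2). We may assume $\mathfrak g\neq0$, and then $(\mathfrak g,0,L)$ is a decomposition.

For a graded space $P$ put $P[n]=\bigoplus_{|k|\le n}P_k$. The *$n$-truncation* of a factor consists of the spaces $\mathfrak p[n]$ and $\mathfrak r[n]$, the restriction of the cocycle to $\mathfrak a[n]$, and the projective $\mathfrak a_0$-module $M_0$.

The $n$-truncation determines $\chi(M)$ modulo $q^{n+1}$. Indeed, $\dim M_{-k}$ is the rank of the natural pairing between $M_0^*\otimes U(\mathfrak a_+)_k$ and $U(\mathfrak a_-)_{-k}\otimes M_0$, and this pairing is computed from commutators of degrees between $-k$ and $k$. In particular, $\chi(M)\equiv1$ modulo $q^{n+1}$ if $\mathfrak a[n]=0$. So the inequalities in (3.2) make the product converge.

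The $n$-truncation of a decomposition $D$ is the finite multiset of the $n$-truncations of its factors with $\mathfrak a^i[n]\ne0$. Set
$$c_n(D)=\sum_i\big(\dim\mathfrak a^i[n]\big)^2 .$$
Choose a decomposition $D_0$ with minimal $c_0$. For $n>0$, choose $D_n$ with minimal $c_n$ among all decompositions that have the same $(n-1)$-truncation as $D_{n-1}$.

At each step, match the factors whose truncations agree, and take the unions of the matched truncations. This yields subalgebras, ideals, cocycles and tops, because each defining condition involves only finitely many degrees. We obtain a family of factors $D$ whose $n$-truncation is that of $D_n$ for every $n$. Hence $D$ is a decomposition.

Suppose that in some factor of $D$ the algebra $\mathfrak a$ has an ideal $\mathfrak b$ with $0\ne\mathfrak b\ne\mathfrak a$. Let $M$ be the module of this factor and $\gamma$ its cocycle. Apply Theorem 1, and replace this factor by $\mathfrak b$ with the module $K$ and $\mathfrak s/\mathfrak b$ with the module $E$. We omit the latter if $\mathfrak s=\mathfrak b$. By (3.1) we get a decomposition $D'$.

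Let $n\ge0$ be the least integer such that $\mathfrak s[n]\ne\mathfrak a[n]$ or $0\ne\mathfrak b[n]\ne\mathfrak a[n]$. Then $c_n(D')<c_n(D)=c_n(D_n)$. For $n=0$ this is a contradiction. For $n>0$ we get a contradiction once we show that $D'$ and $D$ have the same $(n-1)$-truncation. We have $\mathfrak s[n-1]=\mathfrak a[n-1]$, and there are two cases.

If $\mathfrak b[n-1]=\mathfrak a[n-1]$, then $(\mathfrak s/\mathfrak b)[n-1]=0$. The module $K$ has top $M_0$ and its cocycle is the restriction of $\gamma$. So the truncation is unchanged.

If $\mathfrak b[n-1]=0$, then $K_0$ is one-dimensional and $K_{-k}=0$ for $0<k<n$. We choose the operators $X_x$ for $x\in\mathfrak a_0$ so that they kill $K_0$. Then $E_0=M_0$, and $X_xK_0=0$ for all $x\in\mathfrak a[n-1]$. In the central extension we have
$$[X_x,X_{x'}]=X_{[x,x']}+\gamma(x,x')+\kappa(x,x').$$
Applying this to $K_0$ gives $\kappa=-\gamma$ on $\mathfrak a[n-1]$. By (1.2), $\tau$ vanishes on $\mathfrak a[n-1]$. So the cocycle of $E$ agrees there with $\gamma$, and again the truncation is unchanged.

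Thus no algebra in $D$ has a proper non-zero ideal, and the theorem is proved. ∎

A graded Lie algebra has *finite growth* if $\dim\mathfrak g_n$ is bounded by a polynomial in $|n|$. Mathieu [M] proved that a simple graded Lie algebra of finite growth is one of the following:

- a finite-dimensional simple Lie algebra;
- a loop algebra, possibly twisted;
- the Witt algebra $\operatorname{Der}\mathbb C[t,t^{-1}]$;
- an algebra of polynomial vector fields of Cartan type.

In all these cases the component of degree zero is non-zero.

**Corollary 7.** *Let $L$ be an irreducible highest weight module for any graded Lie algebra $\mathfrak g$ of finite growth. Then*
$$\operatorname{char}L=\prod_{k\ge1}(1-q^k)^{-m_k}\ \prod_{i=1}^{t}\operatorname{char}L^i, \tag{3.3}$$
*where $0\le t\le\dim\mathfrak g_0$ and the $m_k$ are integers with $0\le m_k\le\dim\mathfrak g_k+\dim\mathfrak g_{-k}$. Each $L^i$ is an irreducible highest weight module for a central extension of a subquotient of $\mathfrak g$ from Mathieu's list.*

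**Proof.** The algebras $\mathfrak a^i$ in Theorem 6 have finite growth. By (3.2) with $k=0$, at most $\dim\mathfrak g_0$ of them are simple. For the one-dimensional ones we have $\operatorname{char}L^i=1$. This gives (3.3) with
$$m_k=\dim\mathfrak g_k+\dim\mathfrak g_{-k}-\sum_i(\dim\mathfrak a^i_k+\dim\mathfrak a^i_{-k}),$$
where the sum runs over all the factors. ∎

**Remark.** Conversely, every product (3.3) with polynomially bounded $m_k\ge0$ is an irreducible character for an algebra of finite growth. It suffices to take the direct sum of a Heisenberg algebra and of the algebras acting on the $L^i$. So Corollary 7 describes exactly which series occur.

## 4. Twisted Virasoro-affine algebras at the critical level

Let $\dot{\mathfrak f}$ be a finite-dimensional reductive Lie algebra with an invariant symmetric form $(\cdot|\cdot)$, possibly degenerate. Fix $c\in\mathbb C$ and a functional $\eta$ on $\dot{\mathfrak f}$ vanishing on $[\dot{\mathfrak f},\dot{\mathfrak f}]$. The twisted Virasoro-affine algebra $\mathfrak f$ is spanned by $L(n)$ and $x(n)$, for $x\in\dot{\mathfrak f}$ and $n\in\mathbb Z$, together with a central element which acts as $1$. The brackets are
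$$[L(n),L(m)]=(n-m)L(n+m)+\delta_{n,-m}\frac{n^3-n}{12}\,c,$$
$$[L(n),x(m)]=-m\,x(n+m)-\delta_{n,-m}(n^2+n)\,\eta(x),$$
$$[x(n),x'(m)]=[x,x'](n+m)+n\,\delta_{n,-m}(x|x') .$$

Let $L$ be the irreducible highest weight module whose top is the finite-dimensional irreducible $\dot{\mathfrak f}$-module of highest weight $\lambda$, with $L(0)$ acting on the top as $h$. Let $\Delta$ be the root system of $\dot{\mathfrak f}$, and let $\rho$ and $\rho^\vee$ be the half sums of the positive roots and coroots.

The level is *critical* if $(\cdot|\cdot)$ is $-\frac12$ times the Killing form. For $\dot{\mathfrak f}=\mathbb C$ this is the level zero of [B1], with $\lambda=h_I$ and $\eta=c_{LI}$.

The general case reduces to the critical one. Add half the Killing form to $(\cdot|\cdot)$, let $\dot{\mathfrak f}''$ be the radical of the sum, and let $\dot{\mathfrak f}'$ be a complementary ideal. The Sugawara construction for $\dot{\mathfrak f}'$, with a linear term accounting for $\eta$, gives
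$$L\cong L'\otimes L'' , \tag{4.1}$$
as in [ACKP] and [B2]. Here $L'$ is an irreducible non-critical module for the affinization of $\dot{\mathfrak f}'$. The module $L''$ is irreducible for the Virasoro-affine algebra of $\dot{\mathfrak f}''$, with $h$ and $c$ decreased by their Sugawara values.

From now on the level is critical. Let $\mathfrak b$ be the affine ideal, spanned by the $x(n)$ and the central element. Let $K$ be the irreducible $\mathfrak b$-module with the same top as $L$. We will use three known facts, which we state for simple $\dot{\mathfrak f}$. They extend to semisimple algebras by taking tensor products.

(K1) *The center* ([F], Sections 4.2, 4.3 and 9.1). The center $Z$ of the completed enveloping algebra of $\mathfrak b$ is the algebra of functions on opers
$$\partial_t+p_{-1}+\sum_jv_j(t)p_j,\qquad v_j\in\mathbb C((t)).$$
Here $p_{-1},2\rho,p_1$ is a principal $sl_2$-triple in the Langlands dual algebra. The $p_j$ form a basis of the centralizer of $p_1$, and their degrees are the exponents $1=e_1<e_2\le\dots$. The identification respects the action of the vector fields $\xi(t)\partial_t$, $\xi\in\mathbb C[[t]]$, and such a field changes $v_j$ by
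$$\xi v_j'+(e_j+1)\xi'v_j-\tfrac12\delta_{j1}\xi''' .$$
The center acts on $K$ through the oper $v_j=c_jt^{-e_j-1}$, where the $c_j$ are determined by the condition that $p_{-1}+\frac14p_1+\sum c_jp_j$ is conjugate to $-\lambda-\rho$.

(K2) *The character* ([A], [FG]). Let $\mathbb V=U(\mathfrak b_-)\otimes K_0$ be the Weyl module, and let $\mathfrak m\subset Z$ be the annihilator of $K$. Then $K=\mathbb V/\mathfrak m\mathbb V$, and
$$\operatorname{char}K=\dim K_0\cdot\varphi(q)^{-|\Delta|}\prod_{\alpha>0}\big(1-q^{\langle\lambda+\rho,\alpha^\vee\rangle}\big)^{-1}. \tag{4.2}$$

(K3) *The reduction* ([A], [FG]). The cohomology of the Drinfeld-Sokolov complex of $K$ is one-dimensional. It is spanned by the class of $v_\lambda\otimes|0\rangle$, where $v_\lambda$ is the highest weight vector and $|0\rangle$ is the ghost vacuum.

The affinization of the center of $\dot{\mathfrak f}$ acts on $K$ by scalars, so (4.2) holds for reductive $\dot{\mathfrak f}$ as well. Put
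$$\Sigma=\{n\in\mathbb Z\setminus\{0\}\ :\ \lambda=(n+1)\eta+(|n|-1)\rho\}.$$
If $\dot{\mathfrak f}$ is abelian and $\lambda=\eta=0$, then $L$ is just an irreducible Virasoro module. In all other cases $\Sigma$ is empty, a single number, or a pair $\{p,-p\}$.

**Theorem 8.** *Let the level be critical, and let $\operatorname{char}K$ be given by (4.2).*

*(a) If $\Sigma=\emptyset$, then $\operatorname{char}L=\varphi(q)^{-2}\operatorname{char}K$.*

*(b) If $\Sigma=\{n\}$, then $\operatorname{char}L=(1-q^{|n|})\,\varphi(q)^{-2}\operatorname{char}K$.*

*(c) Let $\Sigma=\{p,-p\}$ with $p\in\mathbb N$, and define $r\in\mathbb C$ by*
$$h+\frac{p^2-1}{24}\big(c-26-|\Delta|\big)+p(p-1)\langle\rho,\rho^\vee\rangle=1-\frac{p(r+1)}2 . \tag{4.3}$$
*If $r\notin\mathbb N$, then $\operatorname{char}L=(1-q^p)\,\varphi(q)^{-2}\operatorname{char}K$. If $r\in\mathbb N$, then*
$$\operatorname{char}L=(1-q^p)(1-q^{rp})\,\varphi(q)^{-2}\operatorname{char}K .$$

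**Proof.** We apply Theorem 1 to the ideal $\mathfrak b$. We need to find the stabilizer and, in case (c), its cocycle on $K$.

**Lemma 9.** *For $n\ne0$, the element $L(n)$ belongs to $\mathfrak s$ if and only if $n\in\Sigma$.*

**Proof.** Let $x$ be central in $\dot{\mathfrak f}$. Then each $x(m)$ acts on $K$ by a scalar, and condition (1.1) for these elements says that $\lambda(x)=(n+1)\eta(x)$. It remains to show, for semisimple $\dot{\mathfrak f}$, that $L(n)\in\mathfrak s$ exactly when $\lambda+\rho=|n|\rho$.

If $X$ satisfies (1.1) for $L(n)$, then its adjoint with respect to the contravariant form on $K$ satisfies (1.1) for $L(-n)$. So we may take $n>0$.

If $X$ exists, then for $z\in Z$ the element $[L(n),z]$ acts on $K$ as $[X,z]=0$. Thus $[L(n),Z]\subset\mathfrak m$. Conversely, suppose that this inclusion holds. The element $L(n)$ acts naturally on $\mathbb V$, killing the top, and the inclusion shows that it preserves $\mathfrak m\mathbb V$. By (K2) it acts on $K$.

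Therefore $L(n)\in\mathfrak s$ if and only if $t^{n+1}\partial_t$ fixes the oper of each simple summand. By (K1), this means that $c_1+\frac14=\frac{n^2}4$ and $c_j=0$ for $j>1$. The element $p_{-1}+\frac{n^2}4p_1$ is conjugate to $-n\rho$. Since $\lambda+\rho$ is dominant, the condition becomes $\lambda+\rho=n\rho$. ∎

**Lemma 10.** *In case (c), let $X_{\pm p}$ be the operators on $K$ corresponding to $L(\pm p)$. Then $[X_p,X_{-p}]$ acts on $K_0$ by the scalar*
$$\beta=\frac{p^3-p}{12}|\Delta|-2p^2(p-1)\langle\rho,\rho^\vee\rangle .$$

**Proof.** In this case $\eta=0$ and $\lambda=(p-1)\rho$, so we may assume that $\dot{\mathfrak f}$ is semisimple. The commutator commutes with $\dot{\mathfrak f}$, so it acts on $K_0$ by some scalar $\beta$.

Let $j_\alpha=\langle\alpha,\rho^\vee\rangle$. For each $\alpha>0$, the Drinfeld-Sokolov complex contains a pair of fermionic ghosts of conformal weights $1-j_\alpha$ and $j_\alpha$. Their Virasoro operators $L^{gh}(n)$ have central charge $-\sum_{\alpha>0}(12j_\alpha^2-12j_\alpha+2)$, and $L^{gh}(0)|0\rangle=0$.

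The operators
$$T_n=X_n-(n+1)\rho^\vee(n)+L^{gh}(n),\qquad n=\pm p,$$
commute with the differential. This is the usual computation for the Virasoro field of a $W$-algebra, which uses only the relations $[X_n,x(m)]=-m\,x(n+m)$.

At the critical level $(\rho^\vee|\rho^\vee)=-\sum_{\alpha>0}j_\alpha^2$. Hence $[T_p,T_{-p}]$ multiplies $v_\lambda\otimes|0\rangle$ by
$$\beta-2p\langle\lambda,\rho^\vee\rangle+(p^3-p)\sum_{\alpha>0}j_\alpha^2-(p^3-p)\sum_{\alpha>0}\Big(j_\alpha^2-j_\alpha+\frac16\Big).$$
By (K3) this number is zero, since operators on a one-dimensional space commute. Substituting $\sum_{\alpha>0}j_\alpha=2\langle\rho,\rho^\vee\rangle$ and $\lambda=(p-1)\rho$ gives the claim. ∎

We return to Theorem 8. By Lemma 9, the algebra $\mathfrak s/\mathfrak b$ has a basis consisting of $L(0)$ and the $L(n)$ with $n\in\Sigma$. Theorem 1 gives
$$\operatorname{char}L=\varphi(q)^{-2}\prod_{n\in\Sigma}(1-q^{|n|})\cdot\operatorname{char}K\cdot\operatorname{char}E,$$
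and the top of $E$ is one-dimensional. In cases (a) and (b), the positive or the negative part of $\mathfrak s/\mathfrak b$ is zero. So $E$ is one-dimensional, which proves these cases.

In case (c), $\mathfrak s/\mathfrak b\cong sl_2$, and (1.2) gives
$$\tau(L(p),L(-p))=\sum_{k=1}^{p-1}(p+k)(2p-k)=\frac{p(p-1)(13p+1)}6 .$$
Let $e$ and $f$ be the operators on $E$ corresponding to $L(p)$ and $L(-p)$, and let $v$ span $E_0$. The module $K\otimes E$ has cocycle $-\tau$, so $[e,f]v=\mu v$, where
$$\mu=2ph+\frac{p^3-p}{12}\,c-\frac{p(p-1)(13p+1)}6-\beta .$$
By Lemma 10, equation (4.3) is equivalent to $\mu=p^2(1-r)$. Since $[e,f]f^kv=(\mu+2p^2k)f^kv$, we get
$$ef^kv=p^2k(k-r)f^{k-1}v .$$
Thus $\operatorname{char}E=(1-q^{rp})/(1-q^p)$ if $r\in\mathbb N$, and $\operatorname{char}E=1/(1-q^p)$ otherwise. This proves (c). ∎

**Example.** (i) For $\dot{\mathfrak f}=\mathbb C$ and $c_{LI}\ne0$ we have $\operatorname{char}K=1$, and $n\in\Sigma$ means $n=h_I/c_{LI}-1\ne0$. Parts (a) and (b) are then the character formulas of [B1].

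(ii) For the algebra $W(2,2)$, take $\mathfrak b$ to be the abelian ideal, so that $K$ is one-dimensional and $\beta=0$. When $\mathfrak s/\mathfrak b\cong sl_2$, the computation above gives part (c) with $\Delta=\emptyset$. This recovers the characters found in [R] and [JZ].

Finally, consider the full toroidal Lie algebra in $N+1$ variables attached to a simple Lie algebra $\dot{\mathfrak g}$. By [B2], Theorem 5.3, every irreducible bounded weight module with finite-dimensional weight spaces and non-zero central character has the form $M^+_{Hyp}(\alpha)\otimes L$. Here $M^+_{Hyp}(\alpha)$ is the tensor product of the Laurent polynomials in $N$ variables with the Fock space of $2N$ bosons. The module $L$ is an irreducible module of the kind considered in this section, with $\dot{\mathfrak f}=\dot{\mathfrak g}\oplus gl_N$. Combining this with (4.1), we remove the assumption of generic level from the character formula of [B2].

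**Corollary 11.** *For every such toroidal module, and for each fixed weight of the last $N$ degree derivations, the generating series of the weight multiplicities is*
$$\varphi(q)^{-2N}\operatorname{char}L'\operatorname{char}L'' .$$
*Here $L'$ is an irreducible non-critical module for an affine algebra, possibly with a Heisenberg summand. The module $L''$ is either an irreducible Virasoro module or has the character given by Theorem 8.*

## References

[A] T. Arakawa, *Characters of representations of affine Kac-Moody Lie algebras at the critical level,* arXiv:0706.1817.

[ACKP] E. Arbarello, C. De Concini, V.G. Kac, C. Procesi, *Moduli spaces of curves and representation theory,* Comm. Math. Phys., **117** (1988), 1-36.

[B1] Y. Billig, *Representations of the twisted Heisenberg-Virasoro algebra at level zero,* Canad. Math. Bull., **46** (2003), 529-537.

[B2] Y. Billig, *A category of modules for the full toroidal Lie algebra,* Int. Math. Res. Not. (2006); arXiv:math/0509368.

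[Bl] R.J. Blattner, *Induced and produced representations of Lie algebras,* Trans. Amer. Math. Soc., **144** (1969), 457-474.

[CHZ] F. Chen, X. Huang, R. Zhou, *Parabolic induction for Takiff algebras and character formulas in Chari's category $\widetilde{\mathcal O}$,* arXiv:2610.02787.

[CT] M. Chaffe, L. Topley, *Category $\mathcal O$ for truncated current Lie algebras,* Canad. J. Math., **76** (2024).

[D] J. Dixmier, *Enveloping algebras,* Amer. Math. Soc., 1996.

[F] E. Frenkel, *Langlands correspondence for loop groups,* Cambridge University Press, 2007.

[FF] B. Feigin, E. Frenkel, *Affine Kac-Moody algebras and semi-infinite flag manifolds,* Comm. Math. Phys., **128** (1990), 161-189.

[FFu] B. Feigin, D. Fuchs, *Verma modules over the Virasoro algebra,* Lecture Notes in Math., **1060** (1984), 230-245.

[FG] E. Frenkel, D. Gaitsgory, *Weyl modules and opers without monodromy,* Progr. Math., **279** (2010), 101-121.

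[JZ] W. Jiang, W. Zhang, *Verma modules over the $W(2,2)$ algebras,* J. Geom. Phys., **98** (2015), 118-127.

[KT] M. Kashiwara, T. Tanisaki, *Characters of irreducible modules with non-critical highest weights over affine Lie algebras,* in: Representations and quantizations (Shanghai, 1998), 2000, 275-296.

[M] O. Mathieu, *Classification of simple graded Lie algebras of finite growth,* Invent. Math., **108** (1992), 455-519.

[R] G. Radobolja, *Subsingular vectors in Verma modules, and tensor product of weight modules over the twisted Heisenberg-Virasoro algebra and $W(2,2)$ algebra,* J. Math. Phys., **54** (2013), 071701.

[V] A. Voronov, *Semi-infinite induction and Wakimoto modules,* Amer. J. Math., **121** (1999), 1079-1094.

[W] B.J. Wilson, *Highest-weight theory for truncated current Lie algebras,* J. Algebra, **336** (2011), 1-27.
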